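\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Reeb}{\mathbf{Reeb}}
\newcommand{\Cshc}{\mathbf{Csh}^{\mathrm{c}}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Set}{\mathbf{Set}}

\title{Reeb Graphs and Cosheaves, Point by Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Reeb graph determines a cosheaf on the real line, which lists its components over each open interval. De Silva, Munch and Patel proved that this gives an equivalence between Reeb graphs and constructible cosheaves. We give a short, self-contained proof of their theorem. The main step is to apply the gluing axiom to a cover with one member for each point of an interval. For this cover, the set being glued is the part of the graph over the interval, and the gluing relation is that of lying on a common edge. No classification of morphisms by zigzag diagrams is needed.
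\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Purpose}

The Reeb graph of a real-valued function shows how the components of its levelsets appear, merge, split and vanish. De Silva, Munch and Patel \cite[Theorem~3.22]{dSMP} proved that the category of Reeb graphs is equivalent to the category of constructible cosheaves of sets on~$\R$. Their interleaving distance rests on this equivalence, which has since been used in the statistical study of Reeb graphs~\cite{BBMW,PCC}.

The original proof translates both sides into zigzag diagrams of finite sets. Most of the work goes into showing that a map of zigzags extends uniquely to a map of cosheaves. Our purpose is to prove the same theorem without that translation. We will:
\begin{itemize}
\item recover a map of graphs from a map of cosheaves, one point at a time;
\item identify a constructible cosheaf with the cosheaf of a graph by a single application of the gluing axiom, which treats all intervals alike.
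\end{itemize}

\medskip
{\bf Antecedents.}
The theorem belongs to MacPherson's classification of constructible sheaves and cosheaves on stratified spaces, developed by Treumann~\cite{Treumann}, Woolf~\cite{Woolf}, and Curry and Patel~\cite{CP}. Several of our ingredients are borrowed. The idea of recovering a point from the components that contain it is due to Fox~\cite{Fox} and underlies Funk's display construction~\cite{Funk}; our proof of full faithfulness specializes it to graphs. The graph that we attach to a cosheaf is the one in~\cite{dSMP}, and our check that components form a cosheaf is the usual one, as in \cite[Proposition~3.15]{dSMP}.

The closest precedent for the main step is in Woolf \cite[Section~4]{Woolf}, who \emph{defines} a pre-cosheaf by taking a disjoint union of fibers over all points of an open set and making identifications along paths. What we add is the observation that, for a constructible cosheaf on the line, such a presentation is already an instance of the gluing axiom.

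\subsection{Reeb graphs and Reeb cosheaves}

An {\bf $\R$-space} $f=(\X,f)$ is a topological space with a continuous map $f:\X\to\R$. A morphism $\phi:(\X,f)\to(\Y,g)$ is a continuous map with $g\phi=f$.

By an \emph{interval} we mean a nonempty convex subset of~$\R$, which may be unbounded or a single point. The open intervals, ordered by inclusion, form the category~$\Int$. The letters $I,J$ always denote open intervals. We write $\pi_0$ for the set of path-components, and $[x]_I$ for the path-component of~$x$ in $f^{-1}(I)$.

The {\bf Reeb cosheaf} of~$f$ is the functor $\CC(f):\Int\to\Set$ given by
\[
\CC(f)(I)=\pi_0 f^{-1}(I),
\qquad
\CC(f)[I\subseteq J]:[x]_I\mapsto[x]_J.
\]
A morphism~$\phi$ induces the natural transformation $\CC[\phi]_I:[x]_I\mapsto[\phi(x)]_I$, and this makes $\CC$ a functor.

\subsection{Road map}

Section~\ref{sec:geometric} defines the category $\Reeb$ and proves one lemma about components in a finite graph. Section~\ref{sec:cosheaf} defines the category $\Cshc$ and proves that $\CC:\Reeb\to\Cshc$ is an equivalence (Theorem~\ref{thm:equivalence}). Section~\ref{sec:discussion} compares the proof with earlier ones.

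The only result we quote is the standard criterion \cite[\S IV.4]{MacLane}: a functor is an equivalence if it is bijective on each set of morphisms (\emph{fully faithful}) and its image meets every isomorphism class (\emph{essentially surjective}).

\section{The geometric category}
\label{sec:geometric}

\subsection{The category of $\R$-graphs}

Let $S\subset\R$ be a nonempty finite set. We call the components of $\R\setminus S$ its \emph{gaps}.

\begin{defn}
\label{def:graph}
Choose a finite set $V_a$ for each $a\in S$, a finite set $E_G$ for each bounded gap~$G$, and a map $E_G\to V_a$ for each endpoint $a$ of~$G$. Form a finite graph~$\X$ by using these maps to attach the edges $E_G\times\overline{G}$ to the vertices $V_a\times\{a\}$, and let $f$ be the second coordinate. An $\R$-space isomorphic to such an $(\X,f)$ is an {\bf $\R$-graph} with critical set~$S$. The category $\Reeb$ consists of the $\R$-graphs, with arbitrary critical sets, and all $\R$-space morphisms between them.
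\end{defn}

The vertices and the closed edges are the \emph{cells} of~$\X$. They form a finite closed cover, and distinct cells meet only over~$S$. The function~$f$ maps each cell homeomorphically onto a point of~$S$ or the closure of a bounded gap.

\subsection{Components over an interval}

\begin{lemma}[cell principle]
\label{lem:cell}
Let $(\X,f)$ be an $\R$-graph with critical set~$S$, and let $K\subseteq L$ be intervals, not necessarily open.
\begin{itemize}
\item[(a)] The path-components of $f^{-1}(K)$ are the classes of the equivalence relation on $f^{-1}(K)$ generated by lying in a common cell. They are finite in number and open in $f^{-1}(K)$.
\item[(b)] If $K\cap S=L\cap S$, then $\pi_0f^{-1}(K)\to\pi_0f^{-1}(L)$ is a bijection.
\item[(c)] Every neighborhood of a point $x\in\X$ contains $[x]_I$ for some $I\ni f(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a cell~$c$, write $c_K=c\cap f^{-1}(K)$.

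(a) Each nonempty $c_K$ is homeomorphic to an interval, so each class is path-connected. The classes are unions of the finitely many relatively closed sets~$c_K$. Hence there are finitely many classes, all closed and therefore all open. It follows that they are the path-components.

(b) If $L$ meets $f(c)$, then either $L\subseteq f(c)$, or $L$ contains an endpoint of $f(c)$, which lies in $L\cap S\subseteq K$. In both cases $K$ meets $f(c)$. So the same cells occur over~$K$ and over~$L$. Distinct cells meet only over~$S$, so they meet over~$K$ if and only if they meet over~$L$. Now apply~(a).

(c) Let $t=f(x)$, and take $I\ni t$ with $I\cap S\subseteq\{t\}$. Apply (b) and its proof to $\{t\}\subseteq I$: the only point of $[x]_I$ over~$t$ is~$x$, and every nonempty~$c_I$ has a point over~$t$. Thus $[x]_I$ is the union of the sets $c_I$ for the finitely many cells $c\ni x$. Each of these lies in the given neighborhood once $I$ is small enough.
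\end{proof}

\section{The cosheaf category}
\label{sec:cosheaf}

\subsection{The category of constructible cosheaves}

\begin{defn}
\label{def:cosheaf}
A functor $\F:\Int\to\Set$ is a {\bf cosheaf} if it satisfies the following \emph{gluing axiom}. Whenever $I$ is the union of a family $(I_p)$ of open intervals, the canonical map $\coprod_p\F(I_p)\to\F(I)$ exhibits $\F(I)$ as the quotient by the equivalence relation generated by
\begin{equation}
\label{eq:glue}
\F[I_p\cap I_q\subseteq I_p](z)\;\sim\;\F[I_p\cap I_q\subseteq I_q](z),
\end{equation}
where $I_p\cap I_q\neq\emptyset$ and $z\in\F(I_p\cap I_q)$.

A cosheaf is {\bf constructible} if its values are finite sets and, for some nonempty finite \emph{critical set} $S\subset\R$:
\begin{itemize}
\item $\F[I\subseteq J]$ is a bijection whenever $I\cap S=J\cap S$;
\item $\F(I)=\emptyset$ whenever $I$ lies in an unbounded gap.
\end{itemize}
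The category $\Cshc$ consists of the constructible cosheaves, with arbitrary critical sets, and all natural transformations between them.
\end{defn}

These are the definitions of~\cite{dSMP}. We leave out the empty interval, on which a cosheaf is forced to be empty.

\subsection{The Reeb cosheaf functor $\CC$}

\begin{prop}
\label{prop:lands}
If $(\X,f)$ is an $\R$-graph, then $\CC(f)$ is a constructible cosheaf.
\end{prop}

\begin{proof}
The constructibility conditions follow from Lemma~\ref{lem:cell}(a,b), since no point of~$\X$ lies over an unbounded gap. For the gluing axiom, let $I=\bigcup_pI_p$ and let $Q$ be the quotient of $\coprod_p\pi_0f^{-1}(I_p)$ by~\eqref{eq:glue}. Send $x\in f^{-1}(I)$ to the class of $[x]_{I_p}$ in~$Q$, for any $p$ with $f(x)\in I_p$. Taking $z=[x]_{I_p\cap I_q}$ shows that the choice of~$p$ does not matter. This function is constant on the open sets $[x]_{I_p}$, so it is constant along paths. The induced map $\pi_0f^{-1}(I)\to Q$ is inverse to the canonical map $[x]_{I_p}\mapsto[x]_I$.
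\end{proof}

\subsection{Equivalence of categories}

\begin{notn}
\label{notn:star}
Given a critical set~$S$, the \emph{star} $N_t$ of a point $t\in\R$ is the union of $\{t\}$ with the one or two gaps whose closures contain~$t$. It is an open interval. For $t\in I$, write $I_t=I\cap N_t$. Two facts are immediate:
\begin{itemize}
\item the intervals $\{t\}\subseteq I_t\subseteq N_t$ all meet $S$ in the same set;
\item for $s\neq t$, the intersection $N_s\cap N_t$ is the gap whose closure contains both $s$ and~$t$ if there is such a gap, and is empty otherwise.
\end{itemize}
\end{notn}

\begin{thm}[de Silva--Munch--Patel]
\label{thm:equivalence}
The functor $\CC:\Reeb\to\Cshc$ is fully faithful and essentially surjective, and so is an equivalence of categories.
\end{thm}

\begin{proof}
(i) \emph{Full faithfulness.}
Let $(\X,f)$, $(\Y,g)$ be $\R$-graphs and let $\psi:\CC(f)\Rightarrow\CC(g)$ be a natural transformation. We must show that exactly one morphism $\phi:f\to g$ satisfies
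\begin{equation}
\label{eq:point}
[\phi(x)]_I=\psi_I([x]_I)
\qquad\text{for all $x\in\X$ and all $I\ni f(x)$.}
\end{equation}
Take stars with respect to a critical set for~$g$. Fix $x$, and let $t=f(x)\in I$. By Lemma~\ref{lem:cell}(b), both maps
\[
g^{-1}(t)\longrightarrow\pi_0g^{-1}(I_t)\longrightarrow\pi_0g^{-1}(N_t)
\]
are bijections. So exactly one point $\phi(x)\in g^{-1}(t)$ satisfies the equation in~\eqref{eq:point} for the interval~$N_t$. Since $\psi$ is natural and the second map is injective, the equation then holds for~$I_t$. By naturality again, it holds for~$I$.

It remains to see that $\phi$ is continuous. By~\eqref{eq:point}, it carries the open set $[x]_I$ into $[\phi(x)]_I$. By Lemma~\ref{lem:cell}(c), every neighborhood of $\phi(x)$ contains a set of the latter form.

\medskip
(ii) \emph{Essential surjectivity.}
Let $\F$ be a constructible cosheaf with critical set~$S$. Let $(\X,f)$ be the $\R$-graph with $V_a=\F(N_a)$, $E_G=\F(G)$ and attaching maps $\F[G\subseteq N_a]$. Then
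\[
f^{-1}(t)=\F(N_t)\qquad\text{for every $t\in\R$,}
\]
both sides being empty when $t$ lies in an unbounded gap. Over each $t\in\overline{G}$, the edge $e\in\F(G)$ passes through the point $\F[G\subseteq N_t](e)$.

Fix an open interval~$I$, and apply the gluing axiom to the cover $(I_t\mid t\in I)$. By constructibility, the set being glued is
\[
\coprod_{t\in I}\F(I_t)\;\cong\;\coprod_{t\in I}\F(N_t)\;=\;f^{-1}(I).
\]
We read off the relations~\eqref{eq:glue} for a pair $s,t\in I$. They are trivial if $s=t$. If $s\neq t$, then $I_s$ meets $I_t$ exactly when $s,t\in\overline{G}$ for some gap~$G$. In that case $I_s\cap I_t=I\cap G$, and the inclusions induce a commutative diagram
\[
\begin{CD}
\F(I_s) @<<< \F(I\cap G) @>>> \F(I_t)\\
@VV{\cong}V @VV{\cong}V @VV{\cong}V\\
\F(N_s) @<<< \F(G) @>>> \F(N_t)
\end{CD}
\]
whose vertical maps are bijections by constructibility. The top row gives the relations. The bottom row sends each edge over~$\overline{G}$ to its points over $s$ and~$t$. So two distinct points of $f^{-1}(I)$ are related by~\eqref{eq:glue} precisely when they lie on a common edge. By Lemma~\ref{lem:cell}(a) the quotient is $\pi_0f^{-1}(I)$, and the gluing axiom provides a bijection
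\[
\theta_I:\pi_0f^{-1}(I)\longrightarrow\F(I).
\]

Finally, let $I\subseteq J$, and let $x\in f^{-1}(I)$ correspond to $z\in\F(I_t)$. As a point of $f^{-1}(J)$, it corresponds to the image of~$z$ in $\F(J_t)$. Hence $\theta_J([x]_J)$ and $\F[I\subseteq J](\theta_I([x]_I))$ both equal the image of~$z$ in $\F(J)$. Thus $\theta$ is a natural isomorphism $\CC(f)\Rightarrow\F$.
\end{proof}

\begin{rmk}
The cover $(I_t\mid t\in I)$ has only finitely many distinct members. Keeping the repetitions is what makes the disjoint union equal to $f^{-1}(I)$. It is also why edges that lie only partly over~$I$ need no separate treatment.
\end{rmk}

\section{Discussion}
\label{sec:discussion}

\paragraph{The original proof.}
Beyond the fact that $\CC$ takes values in $\Cshc$, the proof in~\cite{dSMP} uses four auxiliary results:
\begin{itemize}
\item a description of graph morphisms over a common critical set (Proposition~2.8);
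\item a matching description of cosheaf morphisms (Proposition~3.12);
\item a criterion for a cosheaf morphism to be invertible (Corollary~3.14);
\item a system of natural homotopy equivalences that links the two descriptions (Lemma~2.4).
\end{itemize}
The second is the longest step. It extends maps from short intervals to intervals with critical endpoints by colimits, proves that the extensions are natural, and then extends them again to all intervals.

In our proof, Lemma~\ref{lem:cell} takes the place of the fourth item, and the first three are not needed. No natural transformation has to be extended: $\psi$ is given on all intervals, and $\theta$ is obtained on all intervals at once and is bijective by the axiom itself. No graph has to be subdivided, because part~(i) takes stars for the target alone.

\paragraph{General classification theorems.}
The results of Woolf~\cite{Woolf} and of Curry and Patel~\cite{CP} cover far more base spaces than the line, and need correspondingly more machinery. Woolf uses complete spreads and the lifting of families of paths. Curry and Patel use a van Kampen theorem for the entrance path category. On the line that category is equivalent to a zigzag, so specializing these arguments leads back to the translation that we have avoided.

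One could also start from Funk's adjunction~\cite{Funk}. One must then still show that the display space of a constructible cosheaf is a graph, as is done in \cite[Section~2.3]{BBMW}, and that its components recover the cosheaf. Part~(ii) proves the statement about components directly for the graph, so neither the adjunction nor the comparison of topologies is required.

\paragraph{Stability.}
The stability theorem \cite[Theorem~4.6]{dSMP} depends on the omitted results only through one fact: the Reeb quotient $\rho:(\X,f)\to(\X_f,\bar f)$ of a constructible $\R$-space induces an isomorphism of Reeb cosheaves \cite[Theorem~3.17]{dSMP}. Here $\rho$ collapses each path-component of each levelset to a point. A standard argument gives this for every locally path-connected~$\X$, which includes the constructible case. The path-components of $f^{-1}(I)$ are open and are unions of fibers of~$\rho$. Their images therefore partition $\bar f^{-1}(I)$ into open path-connected sets, so $\CC[\rho]_I$ is a bijection. Thus stability does not need the zigzag descriptions either.

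\end{document}
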